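\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\title{Local fibered right adjoints are polynomial:\\
a proof by the ordinary Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Kock and J.~Kock proved that a fibered functor between fibered slices of a
locally cartesian closed category is polynomial if and only if it is a local
fibered right adjoint. Their proof classifies the sum-preserving fibered
functors out of a fibered slice, using the free completion of a fibration under
indexed sums. We show that no such classification is needed. The theorem follows
from one pullback square and the ordinary Yoneda lemma.
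\end{abstract}

\section{Introduction}

We give a short proof of the following theorem. Its terms are recalled in
Section~\ref{sec:def}.

\begin{theorem}[Kock and Kock {\cite[4.6, 4.7]{KK}}]
Let $\E$ be a locally cartesian closed category with a terminal object. A
fibered functor $R\colon \E|I\to\E|J$ is a local fibered right adjoint if and
only if it is isomorphic, as a fibered functor, to the polynomial functor
$t_!\,p_*\,s^*$ of some diagram
\[
I\xleftarrow{\ s\ }E\xrightarrow{\ p\ }B\xrightarrow{\ t\ }J
\qquad\text{in }\E.
\]
\end{theorem}

\paragraph{Previous work.}
For $\E=\Set$, the polynomial functors between ordinary slices are exactly the
local right adjoints. This was observed by Weber \cite{W} and is closely related
to earlier work of Diers, Lamarche, Taylor, and Carboni and Johnstone; see
\cite[\S1]{GK} for the history. Weber also showed that this unfibered statement
fails for directed graphs \cite[Example~2.5]{W}.

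For general $\E$, the only proof of the Theorem that I know of is the one in
\cite{KK}. It factors $R$ as $t_!G$, where $G\colon\E|I\to\E|B$ has a fibered
left adjoint $L$, and reads off $s$ and $p$ from the value of $L$ at the
identity span of $B$. Its main work is to show that $L\cong s_!p^*$. This uses:
\begin{enumerate}
\item[(i)] bifibrations and the Beck--Chevalley condition, and the fact that
fibered slices have indexed sums \cite[2.4, 2.6]{KK};
\item[(ii)] the preservation of indexed sums by fibered left adjoints
\cite[2.5]{KK};
\item[(iii)] the identification of $\E|B$ as a family fibration, and the theorem
that family fibrations are free completions under indexed sums, quoted from
\cite[B1.4.16]{J};
\item[(iv)] the fibered Yoneda lemma, quoted from \cite[8.2.7]{B}.
\end{enumerate}
Items (iii) and (iv) give the Main Lemma \cite[3.1]{KK}, which classifies the
sum-preserving fibered functors out of $\E|B$.

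\paragraph{What is new.}
The contribution is the proof. We keep the factorization of \cite{KK} and its
choice of $s,p,t$, but we compute $G$ instead of $L$. A span is determined by
the arrows into it from spans whose right leg is an identity. By adjunction,
$G$ is therefore determined by the values of $L$ on these special spans. Each
of them is a pullback of the identity span, so these values are immediate.

Indexed sums are needed in \cite{KK} to pass from the special spans to all
spans, and we never make that passage. Thus (i)--(iii) and the Main Lemma
disappear, and (iv) is replaced by the uniqueness of a pullback. The only
theorem we quote is the ordinary Yoneda lemma, in this form: for functors
$F,F'\colon\mathcal X\to\mathcal C$, a bijection
$\Hom(c,FX)\cong\Hom(c,F'X)$ natural in $c$ and $X$ is given by composition
with a natural isomorphism $F\cong F'$.

The model for the argument is the classical observation that a right adjoint
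with values in $\Set$ is representable:
$GX\cong\Hom(1,GX)\cong\Hom(L1,X)$. The special spans play the role of $1$.
They also occur in \cite{KK}, as the image of the unit of the sum completion. We
use them through the elementary adjunction \eqref{eq:elements} below, which for
$B=1$ is the standard example of Lawvere's comprehension \cite{L}.

\section{Definitions}\label{sec:def}

The definitions are those of \cite{KK}. The routine facts included in them are
standard, and are checked in the Appendix for completeness.

\paragraph{Fibered slices.}
The category $\E|I$ has as objects the spans
\[
X=\bigl(I\xleftarrow{\ \ell_X\ }M\xrightarrow{\ r_X\ }K\bigr).
\]
We call $M$ the \emph{apex} and $K$ the \emph{base}. An arrow $X'\to X$ is a
pair $(v\colon M'\to M,\ w\colon K'\to K)$ with
\[
\ell_Xv=\ell_{X'},\qquad r_Xv=w\,r_{X'}.
\]
Its \emph{base} is $w$. It is \emph{vertical} if $w$ is an identity, and
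\emph{cartesian} if the square $r_Xv=w\,r_{X'}$ is a pullback. Taking bases is a
fibration $\E|I\to\E$, with fiber $\E/(I\times K)$ over $K$. The notation
$\Hom_{\E|I}$ always refers to all arrows, with arbitrary base.

\paragraph{Fibered functors and adjunctions.}
A \emph{fibered functor} preserves the bases of objects and arrows, and
preserves cartesian arrows. An \emph{isomorphism} of fibered functors is a
natural isomorphism with vertical components. A \emph{fibered adjunction}
$L\dashv G$ is an adjunction between fibered functors whose unit and counit are
vertical. Equivalently, the bijection $\Hom(LZ,X)\cong\Hom(Z,GX)$
\emph{preserves the bases of arrows}.

A map $f\colon A\to B$ gives fibered adjunctions $f_!\dashv f^*\dashv f_*$
between $\E|A$ and $\E|B$, where
\begin{align*}
f_!\bigl(A\xleftarrow{\ell}M\to K\bigr)&=\bigl(B\xleftarrow{f\ell}M\to K\bigr),\\
f^*\bigl(B\leftarrow M\to K\bigr)&=\bigl(A\leftarrow A\times_BM\to K\bigr),
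\end{align*}
and $f_*$ is the dependent product along $f\times\id_K$ on the fiber over $K$.

\paragraph{Local fibered right adjoints.}
The span $1_I=(I\xleftarrow{\id}I\to1)$ is terminal in $\E|I$. A fibered functor
$R\colon\E|I\to\E|J$ is a \emph{local fibered right adjoint} if
\[
\overline R\colon\E|I\longrightarrow(\E|J)/R1_I,
\qquad X\longmapsto(RX\to R1_I),
\]
has a fibered left adjoint. Here the slice is fibered over $\E$ through its
forgetful functor to $\E|J$.

\section{Proof of the Theorem}\label{sec:proof}

\paragraph{Step 1: the map $t$.}
Let $R$ be any fibered functor, and write $R1_I=(J\xleftarrow{t}B\to1)$. An
arrow from $(J\xleftarrow{\ell}M\to K)$ to $R1_I$ is just a map
$v\colon M\to B$ with $tv=\ell$. So an object of $(\E|J)/R1_I$ is just a span
$B\xleftarrow{v}M\to K$, and an arrow is just an arrow of such spans. This
identifies $(\E|J)/R1_I$ with $\E|B$ over $\E$, and the forgetful functor with
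$t_!$. Hence
\[
R=t_!\,G,\qquad\text{where } G=\overline R\colon\E|I\to\E|B .
\]

\paragraph{Step 2: the maps $s$ and $p$.}
Suppose that $G$ has a fibered left adjoint $L$. For $b\colon Y\to B$ put
\[
[b]=\bigl(B\xleftarrow{\ b\ }Y\xrightarrow{\ \id\ }Y\bigr).
\]
With $[u]=(u,u)$, this is a functor $\E/B\to\E|B$. Define $s$ and $p$ by
\[
L[\id_B]=\bigl(I\xleftarrow{\ s\ }E\xrightarrow{\ p\ }B\bigr).
\]
The arrow $(b,b)\colon[b]\to[\id_B]$ is cartesian, since both right legs are
identities. So its image under $L$ is cartesian. That is, the apex $N$ of $L[b]$
lies in a pullback square
\[
\begin{CD}
N @>>> E\\
@V{r_{L[b]}}VV @VV{p}V\\
Y @>{b}>> B
\end{CD}
\]
and the left leg of $L[b]$ is $N\to E\xrightarrow{s}I$. This gives a vertical
isomorphism
\begin{equation}\label{eq:L}
L[b]\;\cong\;\bigl(I\leftarrow E\times_BY\to Y\bigr)\;=\;s_!p^*[b].
\end{equation}
It is natural in $b$: for $u\colon b'\to b$, the arrow $L[u]$ has base $u$ and
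commutes with the arrows to $L[\id_B]$, so on apexes it is $\id_E\times_Bu$.

\paragraph{Step 3: Yoneda.}
For $Z\in\E|B$, an arrow $[b]\to Z$ is by definition a pair $(v,w)$ with
$\ell_Zv=b$ and $w=r_Zv$. Thus, naturally in $b$ and $Z$,
\begin{equation}\label{eq:elements}
\Hom_{\E/B}(b,\ell_Z)\;\cong\;\Hom_{\E|B}([b],Z),
\qquad v\longmapsto(v,\,r_Zv).
\end{equation}
Put $H=p_*s^*$. Naturally in $b\in\E/B$ and $X\in\E|I$, we have
\begin{align*}
\Hom_{\E/B}(b,\ell_{GX})
&\cong\Hom_{\E|B}([b],GX)      &&\text{by \eqref{eq:elements}}\\
&\cong\Hom_{\E|I}(L[b],X)      &&\text{since }L\dashv G\\
&\cong\Hom_{\E|I}(s_!p^*[b],X) &&\text{by \eqref{eq:L}}\\
&\cong\Hom_{\E|B}([b],HX)      &&\text{since }s_!p^*\dashv H\\
&\cong\Hom_{\E/B}(b,\ell_{HX}) &&\text{by \eqref{eq:elements}.}
\end{align*}
By the Yoneda lemma, the composite is $v\mapsto\theta_Xv$ for an isomorphism
$\theta_X\colon\ell_{GX}\to\ell_{HX}$ in $\E/B$, natural in $X$.

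The three middle bijections preserve bases, so
$r_{GX}\,v=r_{HX}\,\theta_Xv$ for every $v$. Taking $b=\ell_{GX}$ and $v=\id$
shows that $\theta_X$ also commutes with the right legs. Hence
$(\theta_X,\id)\colon GX\to HX$ is a vertical isomorphism. It is natural for
every arrow $\varphi$ of $\E|I$: on apexes because $\theta$ is natural, and on
bases because $G\varphi$ and $H\varphi$ have the same base. Therefore
\[
R=t_!\,G\;\cong\;t_!\,p_*\,s^*
\]
as fibered functors.

\paragraph{The converse} (as in \cite[4.7]{KK}).
Let $R=t_!H$ with $H=p_*s^*$. As $H$ is a right adjoint, $H1_I$ is terminal, so
its left leg is invertible. Use this leg to identify its apex with $B$. Then
$R1_I=(J\xleftarrow{t}B\to1)$, and the arrow $RX\to R1_I$ is $\ell_{HX}$ on
apexes. So Step~1 identifies $\overline R$ with $H$, which has the fibered left
adjoint $s_!p^*$.

The conclusion passes along any isomorphism $\alpha\colon R\cong R'$ of fibered
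functors. Indeed, $\alpha_{1_I}$ identifies the two slices over $\E$, and
$\alpha$ then becomes an isomorphism $\overline R\cong\overline{R'}$. \qed

\section{Remarks}

\paragraph{Sums play no role.}
Let $\F$ be any category fibered over $\E$, with or without indexed sums. Let
$G,G'\colon\F\to\E|B$ have fibered left adjoints $L,L'$, and suppose that
$L[\id_B]$ and $L'[\id_B]$ are vertically isomorphic. Uniqueness of cartesian
lifts gives a vertical isomorphism $L[b]\cong L'[b]$, natural in $b$. Step~3,
with $L'$ and $G'$ in place of $s_!p^*$ and $H$, then gives $G\cong G'$. So the
argument works even where the hypotheses of the Main Lemma of \cite{KK} fail.
That lemma also covers functors that have no right adjoint; we neither use nor
reprove it.

\paragraph{Uniqueness of the polynomial.}
By the proof of the converse, if $R\cong t_!p_*s^*$ then $t$ is recovered from
$R1_I$, and $(s,p)$ from the value at $[\id_B]$ of the left adjoint of
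$\overline R$. Hence $R$ determines its diagram up to isomorphism. In
\cite[4.7]{KK} this is deduced from a biequivalence theorem of \cite{GK}.

\appendix
\section*{Appendix: the routine facts in Section~\ref{sec:def}}

These facts are needed to state the Theorem, and are recorded without proof in
\cite[2.6, 2.7]{KK}. Write $\Hom_w$ for the set of arrows with base $w$.

\paragraph{Cartesian arrows.}
In a general category over $\E$, an arrow $X'\to X$ with base $w$ is called
cartesian if composition with it is a bijection
\begin{equation}\label{eq:cart}
\Hom_u(Z,X')\longrightarrow\Hom_{wu}(Z,X)\qquad\text{for all $Z$ and $u$.}
\end{equation}
In $\E|I$, an arrow $(v,w)$ whose square is a pullback has this property. The
unique preimage of $(z,wu)$ is $(z',u)$, where $vz'=z$ and $r_{X'}z'=u\,r_Z$.
Such an arrow exists for each $w$ and $X$, and \eqref{eq:cart} determines it up
to vertical isomorphism. So $\E|I\to\E$ is a fibration, and the two meanings of
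``cartesian'' agree.

\paragraph{Transposition.}
The transpose of $\varphi\colon LZ\to X$ is $G\varphi\circ\eta_Z$, which has the
same base as $\varphi$ when the unit $\eta$ is vertical. Conversely, the unit
and counit are transposes of identities, so they are vertical when
transposition preserves bases.

\paragraph{The functors $f_!$ and $f^*$.}
The functor $f_!$ leaves the square of an arrow unchanged, and $f^*$ pastes a
pullback square onto it. So both are fibered. The universal property of
$A\times_BM$ gives a natural, base-preserving bijection
$\Hom(f_!Z,X)\cong\Hom(Z,f^*X)$.

\paragraph{The functor $f_*$.}
On the fiber over $K$, the functor $f^*$ is pullback along $f\times\id_K$. So it
has a right adjoint $f_*$ there, with vertical counit $\varepsilon$. Let $X$
have base $K$, let $Z$ have base $K'$, and let $w\colon K'\to K$. Write $wZ$ for
the span $Z$ with right leg $w\,r_Z$. Since $f^*(wZ)=w(f^*Z)$, we have
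\[
\Hom_w(Z,f_*X)=\Hom_{\id}(wZ,f_*X)\cong\Hom_{\id}(w(f^*Z),X)=\Hom_w(f^*Z,X),
\]
and this bijection is $\varphi\mapsto\varepsilon_X\circ f^*\varphi$. Thus $f_*$
extends to a right adjoint of $f^*$ on the whole category, and both $f_*$ and
transposition preserve bases. Finally, transposition turns condition
\eqref{eq:cart} for $f_*X'\to f_*X$ at $Z$ into the same condition for
$X'\to X$ at $f^*Z$. So $f_*$ preserves cartesian arrows.

\end{document}
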